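\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BBW}{\mathbb{W}}
\newcommand{\BBU}{\mathbb{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\medskip\noindent\textit{#1}.}

\begin{document}

\title[Smooth approximation without rough paths]{Smooth approximation of
stochastic differential equations without rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

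\begin{abstract}
Let $W_n(t)=n^{-1/2}\int_0^{nt}v\circ\phi_s\,ds$, where $\phi_t$ is an
Axiom~A flow, not necessarily mixing, and $v$ is a H\"older observable of mean
zero. Kelly and Melbourne proved that the solutions of
$dX_n=a(X_n)\,dt+b(X_n)\,dW_n$ converge weakly to a diffusion, and they
identified the limiting stochastic integral. Their proof rests on an iterated
weak invariance principle, moment bounds for iterated integrals, and rough path
theory.

We give a short direct proof. After a standard change of variables, the
solution is determined by the symbolic past of the orbit up to an error
$O(n^{-3/4})$. This is small enough for the classical martingale problem
argument to apply. The iterated weak invariance principle follows as a special
case. The only dynamical inputs are Bowen's coding and the exponential mixing
of Gibbs measures on subshifts.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

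Consider the ordinary differential equations
\begin{equation}\label{eq-ODE}
dX_n=a(X_n)\,dt+b(X_n)\,dW_n,\qquad X_n(0)=\xi\in\R^d,
\end{equation}
where $a:\R^d\to\R^d$, $b:\R^d\to\R^{d\times e}$, and the $W_n$ are
differentiable random paths converging weakly to a Brownian motion $W$ in
$\R^e$. In one dimension, $X_n$ converges to the solution of the corresponding
Stratonovich equation \cite{WZ65}. In higher dimensions an extra drift can
appear, and it depends on the choice of $W_n$ \cite{McS72}.

Kelly and Melbourne \cite{KM16} determined this drift when the paths are
generated by a hyperbolic flow $\phi_t$ and a mean zero observable $v$:
\begin{equation}\label{eq-W}
W_n(t)=n^{-1/2}\int_0^{nt}v\circ\phi_s\,ds,\qquad
\BBW_n(t)=\int_0^tW_n\otimes dW_n .
\end{equation}
Here $(p\otimes q)^{\beta\gamma}=p^\beta q^\gamma$. The purpose of this paper
is to give an elementary proof of their main theorems.

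Let $b^\gamma$ be the $\gamma$th column of $b$. For $A\in\R^{e\times e}$,
define the vector field
\[
B(x)A=\sum_{\alpha,\beta,\gamma}A^{\beta\gamma}\,b^{\alpha\beta}(x)\,
\partial^\alpha b^\gamma(x).
\]
Thus $B(x)(p\otimes q)$ is the derivative of $b(x)q$ in the direction $b(x)p$.

\head{The iterated integral as a special case}
Take $x=(U,\BBU)\in\R^e\times\R^{e\times e}$ and
\begin{equation}\label{eq-special}
\xi=0,\qquad a=0,\qquad b(U,\BBU)q=(q,\,U\otimes q).
\end{equation}
Then $X_n=(W_n,\BBW_n)$ and $B(x)A=(0,A)$. In \cite{KM16}, this case is proved
first and the general case is recovered by rough path theory. We treat all
$a,b$ at once.

\head{Axiom A flows}
Let $\phi_t$ be a $C^2$ flow on a compact manifold. Let $\Omega$ be a
hyperbolic basic set that is not a single orbit, and let $\nu$ be the
equilibrium measure of a H\"older potential on $\Omega$. Let
$v:\Omega\to\R^e$ be H\"older with $\int_\Omega v\,d\nu=0$. We regard $W_n$,
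$\BBW_n$ and $X_n$ as processes on $(\Omega,\nu)$. The following are
Theorems~1.1 and~1.2 of \cite{KM16}.

\begin{thm}[Iterated WIP]\label{thm-WW}
\textup{(a)} The limits $\Sigma=\lim_{n}\Cov_\nu(W_n(1))$ and
$E=\lim_{n}\E_\nu(\BBW_n(1))$ exist. Set $D=2E-\Sigma$. Then
$(W_n,\BBW_n)\to_w(W,\BBW)$ in $C([0,\infty),\R^e\times\R^{e\times e})$, where
$W$ is a Brownian motion with covariance $\Sigma$ and
\[
\BBW^{\beta\gamma}(t)=\int_0^tW^\beta\circ dW^\gamma+\tfrac12D^{\beta\gamma}t .
\]
\textup{(b)} We have $\Sigma=E+E^T$ and $D=E-E^T$. Moreover,
\[
E=\int_0^\infty\!\!\int_\Omega v\otimes(v\circ\phi_t)\,d\nu\,dt
\]
whenever this integral converges.
\end{thm}

\begin{thm}[Convergence to SDE]\label{thm-SDE}
Let $a$ be locally Lipschitz and let $b$ be $C^2$. With $W$ and $D$ as in
Theorem~\ref{thm-WW}, let $X$ solve
\[
dX=\bigl\{a(X)+\tfrac12B(X)D\bigr\}\,dt+b(X)\circ dW,\qquad X(0)=\xi .
\]
Then $X_n\to_wX$ in $C([0,\infty),\R^d)$.
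\end{thm}

As the conclusion presupposes, $X_n$ and $X$ are assumed to exist for all time.
This is automatic if $a$, $b$ and $B$ grow at most linearly. The regularity
assumptions are slightly weaker than the conditions $a\in C^{1+}$,
$b\in C^{2+}$ of \cite{KM16}.

\begin{rmk}
The drift in \cite[Theorems~1.2 and~2.2]{KM16} is printed with
$\partial^\alpha b^\beta\,b^{\alpha\gamma}$ where we have
$b^{\alpha\beta}\,\partial^\alpha b^\gamma$. This is a transposition of
indices. By \eqref{eq-special}, the order used here is the one consistent with
the iterated WIP. It agrees with \cite[(2.9)]{FK}.
\end{rmk}

\head{Scope}
No mixing is assumed for the flow. We also prove the two main discrete time
results of \cite{KM16}. We do not treat the further extensions to nonuniformly
hyperbolic systems in \cite[Section~10]{KM16}.

\head{Structure of the proofs}
Set $\eps=n^{-1/2}$. After symbolic coding, \eqref{eq-ODE} becomes a recursion
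$x_{j+1}=x_j+\eps\,b(x_j)\,w\circ f^j+O(\eps^2)$ over a two-sided shift $f$.
Write $w=m+\chi\circ f-\chi$, where the $m\circ f^j$ are martingale differences
for the filtration generated by the \emph{past}. The corrected variable
$y_j=x_j-\eps\,b(x_j)\,\chi\circ f^j$ satisfies
\[
y_{j+1}=y_j+\eps\,b(y_j)\,m\circ f^j+O(\eps^2).
\]
The difficulty is that $y_j$ depends on the entire future, so the terms
$\eps\,b(y_j)\,m\circ f^j$ do not sum to a martingale. There are about
$\eps^{-2}$ of them, so we may replace $y_j$ by its conditional expectation
given the past provided the error is $o(\eps)$. Lemma~\ref{lem-key} shows that
the error is $O(\eps^{3/2})$. After that, one Taylor expansion gives both
tightness and the limit.

Besides the facts about Gibbs measures and coding stated in
Sections~\ref{sec-decomp} and~\ref{sec-flow}, we use only textbook probability:
the ergodic theorems, basic martingale theory, Kolmogorov's tightness
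criterion, and uniqueness for martingale problems with Lipschitz coefficients.

\head{Structure of the paper}
Section~\ref{sec-discrete} states the discrete time results, and
Section~\ref{sec-decomp} constructs $m$ and $\chi$. The main argument is in
Section~\ref{sec-shift}. It is applied to diffeomorphisms and flows in
Section~\ref{sec-flow}. In Section~\ref{sec-WW} we identify $\Sigma$ and $E$
and complete the proofs.

\medskip
We end with a discussion of related work. Diffusion limits for equations driven
by mixing processes go back to Khasminskii \cite{Kha66} and to Papanicolaou and
Kohler \cite{PK74}. There the noise is adapted to a mixing filtration, which
fails for general H\"older observables. The proofs of Theorem~\ref{thm-SDE}
that we know all use rough path theory \cite{Lyo98}, as do its later
refinements \cite{KM17,CFKMZ,FK,FV}; these go further than we do in other
directions. Kifer \cite{Kif} handles nonadapted noise without rough paths, but
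under a condition on $b$ that reduces the equation to one with additive noise.

The closest approach is that of Dolgopyat \cite{Dol04,Dol05}; see also
\cite{DL}. He solves the martingale problem for a class of partially hyperbolic
maps, using standard pairs as a substitute for conditioning. Our
Lemma~\ref{lem-key}(a) is the symbolic counterpart of the fact that standard
pairs have slope $O(\eps)$. Several other ingredients are classical: the
martingale problem \cite{SV79}, correctors \cite{Kus84}, Gordin's decomposition
\cite{Gor69} in the two-sided form of \cite{Hey75,Vol93}, and the time change
for suspensions \cite{MT04,KM16}. What we add is Lemma~\ref{lem-key}(b), which
we have not seen elsewhere. It allows ordinary conditional expectations to be
used in place of both standard pairs and rough paths.

\head{Notation}
Throughout, $\eps=n^{-1/2}$ and $n$ is large. The constant $C$ and the
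constants in $O(\cdot)$ do not depend on $n$, on the point of phase space, or
on any running index. Statements involving conditional expectations hold almost
everywhere. The It\^o and Stratonovich differentials are written $dW$ and
$\circ\,dW$.

\section{The main results in discrete time}\label{sec-discrete}

Let $\Lambda$ be a nontrivial mixing hyperbolic basic set for a $C^2$
diffeomorphism $f$, and let $\mu$ be the equilibrium measure of a H\"older
potential. Let $v:\Lambda\to\R^e$ be H\"older with $\int_\Lambda v\,d\mu=0$.
In this setting, define
\[
W_n(t)=\eps\sum_{0\le j<\lfloor nt\rfloor}v\circ f^j,\qquad
\BBW_n(t)=\eps^2\sum_{0\le i<j<\lfloor nt\rfloor}(v\circ f^i)\otimes(v\circ f^j),
\]
and $X_n(t)=x_{\lfloor nt\rfloor}$, where $x_0=\xi$ and
$x_{j+1}=x_j+\eps^2a(x_j)+\eps\,b(x_j)\,v\circ f^j$. The choice
\eqref{eq-special} again gives $X_n=(W_n,\BBW_n)$. The next two results are
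Theorems~2.1 and~2.2 of \cite{KM16}. Weak convergence refers to the topology of
uniform convergence on compact time intervals.

\begin{thm}[Iterated WIP, discrete time]\label{thm-WW2}
We have $(W_n,\BBW_n)\to_w(W,\BBW)$, where $W$ is a Brownian motion with
covariance $\Sigma$ and $\BBW(t)=\int_0^tW\otimes dW+Et$. Here
\begin{align*}
E&=\lim_{n\to\infty}\E_\mu(\BBW_n(1))
  =\sum_{k=1}^\infty\int_\Lambda v\otimes(v\circ f^k)\,d\mu,\\
\Sigma&=\lim_{n\to\infty}\Cov_\mu(W_n(1))=\int_\Lambda v\otimes v\,d\mu+E+E^T .
\end{align*}
\end{thm}

\begin{thm}[Convergence to SDE, discrete time]\label{thm-SDE2}
Let $a$ be locally Lipschitz and let $b$ be $C^2$. With $W$ and $E$ as in
Theorem~\ref{thm-WW2}, suppose that the solution of
\begin{equation}\label{eq-Ito}
dX=\{a(X)+B(X)E\}\,dt+b(X)\,dW,\qquad X(0)=\xi,
\end{equation}
exists for all time. Then $X_n\to_wX$.
\end{thm}

\section{Martingale-coboundary decomposition}\label{sec-decomp}

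From now on, $f:\Lambda\to\Lambda$ is a topologically mixing two-sided subshift
of finite type, $(f\omega)_i=\omega_{i+1}$, and $\mu$ is the Gibbs measure of a
H\"older potential. For $\theta\in(0,1)$, we use the metric
$d_\theta(\omega,\omega')=\theta^{\min\{|i|\,:\,\omega_i\ne\omega_i'\}}$.
Any finite collection of H\"older functions is Lipschitz once $\theta$ is close
enough to $1$.

Let $\cF_j=\sigma(\omega_i:i\le j)$ and $\E_j=\E_\mu(\,\cdot\mid\cF_j)$. Note
that $(\E_jY)\circ f=\E_{j+1}(Y\circ f)$. The measure $\mu$ is ergodic, and for
$\theta$ close enough to $1$ and all $k\ge1$,
\begin{equation}\label{eq-mix}
|\mu(A\cap A')-\mu(A)\mu(A')|\le C\theta^k\mu(A)\mu(A'),\qquad
A\in\cF_0,\quad A'\in\sigma(\omega_i:i\ge k);
\end{equation}
see \cite[proof of Proposition~1.14]{Bow75}.

We measure the dependence of a bounded random vector $Y$ on the future by the
seminorms
\[
\delta_j(Y)=\|Y-\E_jY\|_\infty .
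\]
Clearly $\delta_j(Y\circ f^i)=\delta_{j-i}(Y)$, and
$\delta_j(Y)\le2\|Y-Y'\|_\infty$ for every $\cF_j$-measurable $Y'$. In
particular, $\delta_j(g(Y))\le2\Lip(g)\,\delta_j(Y)$. Also, $\delta_j(Y)\le2c$
if $|Y(\omega)-Y(\omega')|\le c$ whenever $\omega$ and $\omega'$ agree in all
coordinates $i\le j$.

For observables on $\Lambda$ such as $w$, $m$ and $\chi$, we write
$w_j=w\circ f^j$, and so on.

\begin{prop}\label{prop-decomp}
Let $w:\Lambda\to\R^e$ be Lipschitz with $\int w\,d\mu=0$. Then
$w=m+\chi\circ f-\chi$, where $m,\chi\in L^\infty$, $m$ is $\cF_1$-measurable,
$\E_0m=0$, and $\delta_l(\chi)\le C\theta^l$ for $l\ge0$.
\end{prop}

\begin{proof}
For $k\ge0$ we have
\begin{equation}\label{eq-two}
\delta_k(w)\le C\theta^k,\qquad \|\E_0w_k\|_\infty\le C\theta^{k/2}.
\end{equation}
The first bound holds because $w$ is Lipschitz. For the second, let $w'$ be the
conditional expectation of $w$ given the coordinates $|i|\le k/2$. Then
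$\|w-w'\|_\infty\le C\theta^{k/2}$. Since $w'\circ f^k$ has mean zero and
depends only on the coordinates $i\ge k/2$, \eqref{eq-mix} gives
$\|\E_0(w'\circ f^k)\|_\infty\le C\theta^{k/2}$.

By \eqref{eq-two}, the series
\[
\chi=\sum_{k\ge1}(w_{-k}-\E_0w_{-k})-\sum_{k\ge0}\E_0w_k
\]
converge in $L^\infty$, and
$\delta_l(\chi)\le\sum_{k\ge1}\delta_{l+k}(w)\le C\theta^l$ for $l\ge0$.
Composing with $f$ gives
\[
\chi\circ f=w+\sum_{k\ge1}(w_{-k}-\E_1w_{-k})-\sum_{k\ge0}\E_1w_k .
\]
Hence $m=w-\chi\circ f+\chi=\sum_{k\in\Z}(\E_1w_k-\E_0w_k)$, which has the
stated properties.
\end{proof}

Thus $m_j$ is $\cF_{j+1}$-measurable and $\E_jm_j=0$.

\section{Convergence to SDE for subshifts}\label{sec-shift}

In this section, $a$ is Lipschitz, $b$ is $C^2$, and both have compact support.
Let $w,m,\chi$ be as in Proposition~\ref{prop-decomp}. Let $r:\Lambda\to\R$ and
$S:\Lambda\to\R^{e\times e}$ be bounded and measurable, and set
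$\bar r=\int r\,d\mu$. Consider the recursion
\begin{equation}\label{eq-rec}
x_0=\xi+\eps\,\zeta_n(\omega),\qquad x_{j+1}=x_j+\eps\,F_n(x_j,f^j\omega).
\end{equation}
We assume that $\zeta_n:\Lambda\to\R^d$ and $F_n:\R^d\times\Lambda\to\R^d$ are
bounded and Lipschitz, uniformly in $n$, and that uniformly in $(x,\omega)$,
\begin{equation}\label{eq-F}
F_n(x,\omega)=b(x)w(\omega)+\eps\{a(x)r(\omega)+B(x)S(\omega)\}+O(\eps^2).
\end{equation}
Let $Z_n$ be the piecewise linear path with $Z_n(j/n)=x_j$. Define
\[
G=S+\chi\otimes m-w\otimes(\chi\circ f),\qquad
\widetilde E=\int G\,d\mu,\qquad \widetilde\Sigma=\int m\otimes m\,d\mu .
\]

\begin{thm}\label{thm-shift}
Let $\lambda$ be a probability measure with a bounded density with respect to
$\mu$. Then $Z_n\to_wZ$ in $C([0,\infty),\R^d)$ on $(\Lambda,\lambda)$, where
\[
dZ=\{\bar r\,a(Z)+B(Z)\widetilde E\}\,dt+b(Z)\,d\widetilde W,\qquad Z(0)=\xi,
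\]
and $\widetilde W$ is a Brownian motion with covariance $\widetilde\Sigma$.
\end{thm}

\subsection{The corrected variable}

Define $y_j=x_j-\eps\,b(x_j)\chi_j$. Then
\[
y_{j+1}-y_j=(x_{j+1}-x_j)-\eps\,b(x_j)(w_j-m_j)
-\eps\{b(x_{j+1})-b(x_j)\}\chi_{j+1}.
\]
By Taylor's formula and the definition of $B$,
\begin{align*}
\{b(x_{j+1})-b(x_j)\}\chi_{j+1}&=\eps\,B(x_j)(w_j\otimes\chi_{j+1})+O(\eps^2),\\
b(x_j)m_j&=b(y_j)m_j+\eps\,B(x_j)(\chi_j\otimes m_j)+O(\eps^2).
\end{align*}
Combining these with \eqref{eq-F}, we obtain
\begin{equation}\label{eq-y}
y_{j+1}-y_j=\eps\,b(y_j)m_j+\eps^2\{a(x_j)r_j+B(x_j)G_j\}+O(\eps^3).
\end{equation}

The next lemma is the key step. Set $K=\lceil\eps^{-1/4}\rceil$.

\begin{lemma}\label{lem-key}
\textup{(a)} $\delta_j(x_i)\le C\eps\,\theta^{j-i}$ for $0\le i\le j$.

\textup{(b)} $\delta_j(y_j)\le C\eps^{3/2}$ for $j\ge K$.
\end{lemma}

\begin{proof}
(a) Suppose that $\omega$ and $\omega'$ agree in all coordinates up to $j$, and
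let $\Delta_i=|x_i(\omega)-x_i(\omega')|$. For $0\le i\le j$ we have
$d_\theta(f^i\omega,f^i\omega')\le\theta^{j-i}$. So by \eqref{eq-rec},
\[
\Delta_0\le C\eps\,\theta^j,\qquad
\Delta_{i+1}\le(1+C\eps)\Delta_i+C\eps\,\theta^{j-i}.
\]
Iterating gives
$\Delta_i\le C\eps\,\theta^{j-i}\sum_{l\ge0}((1+C\eps)\theta)^l$, and the sum
is bounded for large $n$.

(b) Let $i=j-K$. By \eqref{eq-y}, $y_l=y_i+O(K\eps)$ for $i\le l\le j$. Summing
\eqref{eq-y} over $i\le l<j$ therefore gives
\[
y_j=y_i+\eps\,b(y_i)(m_i+\dots+m_{j-1})+O(K^2\eps^2).
\]
The sum $m_i+\dots+m_{j-1}$ is $\cF_j$-measurable and of size $O(K)$. By (a)
and Proposition~\ref{prop-decomp},
\[
\delta_j(y_i)\le C\{\delta_j(x_i)+\eps\,\delta_K(\chi)\}\le C\eps\,\theta^K .
\]
Replacing $y_i$ by $\E_jy_i$ in the formula for $y_j$, we conclude that
$\delta_j(y_j)\le C(\eps\,\theta^K+K^2\eps^2)\le C\eps^{3/2}$.
\end{proof}

The terms of order $\eps^2$ in \eqref{eq-y} are handled by the usual averaging
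argument. Fix $T>0$.

\begin{lemma}\label{lem-avg}
Let $p:\R^d\to\R$ be bounded and Lipschitz, and let $q\in L^\infty(\mu)$ have
mean zero. Then $\max_{k\le nT}|n^{-1}\sum_{j<k}p(x_j)q_j|\to0$ in $L^1(\mu)$.
\end{lemma}

\begin{proof}
For $0\le l<L$, we have $x_{j+l}=x_j+O(L\eps)$, so
\[
\sum_{j<k}p(x_j)q_j=\sum_{j<k}p(x_{j+l})q_{j+l}+O(L)
=\sum_{j<k}p(x_j)q_{j+l}+O(L+kL\eps).
\]
Average over $l$ and set $\hat q=L^{-1}\sum_{l<L}q_l$. The maximum in the
statement is then at most $CL\eps+Cn^{-1}\sum_{j<nT}|\hat q|\circ f^j$. Its
$L^1$ norm has limit superior at most $C\|\hat q\|_1$. This tends to $0$ as
$L\to\infty$ by the mean ergodic theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-shift}}

The generator of $Z$ is
\[
\cL\varphi=\nabla\varphi\cdot(\bar r\,a+B\widetilde E)
+\tfrac12\tr\bigl(\nabla^2\varphi\;b\,\widetilde\Sigma\,b^T\bigr).
\]

\begin{lemma}\label{lem-mart}
Let $\varphi:\R^d\to\R$ have bounded continuous derivatives of orders $1$, $2$
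and $3$. Then
\[
\varphi(Z_n(t))-\varphi(\xi)-\int_0^t\cL\varphi(Z_n(s))\,ds
=M_{\lfloor nt\rfloor}+R_n(t),
\]
where $(M_k)$ is an $(\cF_k)$-martingale under $\mu$ with increments bounded by
$C\eps$, and $\sup_{[0,T]}|R_n|\to0$ in $L^1(\mu)$.
\end{lemma}

\begin{proof}
Let $\psi=b^T\nabla\varphi$. By \eqref{eq-y} and Taylor's formula,
\begin{equation}\label{eq-phi}
\varphi(y_{j+1})-\varphi(y_j)
=\eps\,\psi(y_j)\cdot m_j+\eps^2J(x_j,f^j\omega)+O(\eps^3),
\end{equation}
where
\[
J(x,\cdot)=\nabla\varphi(x)\cdot\{a(x)r+B(x)G\}
+\tfrac12\tr\bigl(\nabla^2\varphi(x)\,b(x)(m\otimes m)b(x)^T\bigr).
\]
Sum \eqref{eq-phi} over $j<k=\lfloor nt\rfloor$, where $t\le T$. The left side
becomes $\varphi(Z_n(t))-\varphi(\xi)+O(\eps)$, and the remainders contribute
$O(\eps)$.

For the first term on the right, define the martingale
\[
M_k=\eps\sum_{j<k}\psi(\E_jy_j)\cdot m_j .
\]
Since $\psi$ is bounded and Lipschitz, Lemma~\ref{lem-key}(b) gives
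\[
\Bigl|\eps\sum_{j<k}\psi(y_j)\cdot m_j-M_k\Bigr|
\le C\eps\,(K+nT\eps^{3/2})=O(\eps^{1/2}).
\]

For the second term, note that $J(x,\omega)-\cL\varphi(x)$ is a finite sum of
products $p(x)q(\omega)$ as in Lemma~\ref{lem-avg}. So $J$ may be replaced by
$\cL\varphi$, with an error whose supremum over $t\le T$ tends to $0$ in $L^1$.
Finally, $\cL\varphi$ is bounded and Lipschitz, so
$\eps^2\sum_{j<k}\cL\varphi(x_j)=\int_0^t\cL\varphi(Z_n(s))\,ds+O(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-shift}]
Apply Lemma~\ref{lem-mart} with $\varphi$ a coordinate function. By
Burkholder's inequality, $\E_\mu|M_k-M_l|^4\le C((k-l)/n)^2$. By Kolmogorov's
criterion, the linear interpolations of $k/n\mapsto M_k$ are tight. The
integral term is uniformly Lipschitz in $t$, and $R_n\to0$. Hence $(Z_n)$ is
tight under $\mu$, and therefore under $\lambda$.

Now let $\varphi\in C_c^\infty(\R^d)$ and $0<s<t\le T$. Let $h$ be a bounded
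Lipschitz function of the values of a path at finitely many times in $[0,s]$.
Set $k=\lfloor ns\rfloor$ and $\rho=d\lambda/d\mu$. By Lemma~\ref{lem-key}(a),
$\delta_k(h(Z_n))\le C\eps$. By martingale convergence, $\E_k\rho\to\rho$ in
$L^2(\mu)$. So $\rho\,h(Z_n)$ differs from an $\cF_k$-measurable function by
$o(1)$ in $L^2(\mu)$. The increment $M_{\lfloor nt\rfloor}-M_k$ is bounded in
$L^2(\mu)$ and orthogonal to all such functions. Hence by Lemma~\ref{lem-mart},
\[
\int h(Z_n)\Bigl\{\varphi(Z_n(t))-\varphi(Z_n(s))
-\int_s^t\cL\varphi(Z_n(s'))\,ds'\Bigr\}\,d\lambda\to0 .
\]

The integrand is a bounded continuous function of the path, and $T$ is
arbitrary. So every weak limit $Z'$ of $(Z_n)$ has $Z'(0)=\xi$, and
$\varphi(Z'(t))-\int_0^t\cL\varphi(Z'(s))\,ds$ is a martingale for all
$\varphi\in C_c^\infty(\R^d)$. The coefficients $\bar r\,a+B\widetilde E$ and
$b\,\widetilde\Sigma^{1/2}$ are bounded and Lipschitz. For such coefficients,
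the law of the solution of the SDE is the only law with these two properties
\cite[Sections~5.2--5.4]{KS91}. Hence $Z_n\to_wZ$.
\end{proof}

\section{Convergence to SDE for diffeomorphisms and flows}\label{sec-flow}

We use the following standard codings. In the setting of
Section~\ref{sec-discrete}, the basic set with its equilibrium measure is a
H\"older factor of a subshift $(\Lambda,f,\mu)$ as in Section~\ref{sec-decomp}
\cite[Chapters~3 and~4]{Bow75}. We write $w$ for the lift of $v$.

In the setting of Section~\ref{sec-intro}, by \cite{Bow73} and
\cite[Sections~2 and~3]{BR75}, there are such a subshift and H\"older maps
$r:\Lambda\to(0,\infty)$ and $\pi:\Lambda\to\Omega$ with two properties.
First, $\phi_{r(\omega)}\pi\omega=\pi f\omega$. Second, $\nu$ is the law of
$\phi_u\pi\omega$ when $(\omega,u)$ has law
\begin{equation}\label{eq-law}
\bar r^{-1}1_{\{0\le u<r(\omega)\}}\,d\mu(\omega)\,du .
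\end{equation}
Set $\tau_j=r_0+\dots+r_{j-1}$ and $V(\omega,s)=v(\phi_s\pi\omega)$, so that
$V(\omega,\tau_j+s)=V(f^j\omega,s)$. Define
\[
H(\omega,s)=\int_0^sV(\omega,s')\,ds',\qquad
w(\omega)=H(\omega,r(\omega)),\qquad
S(\omega)=\int_0^{r(\omega)}H(\omega,s)\otimes V(\omega,s)\,ds .
\]
Choose $\theta$ so that $r$ and $V(\cdot,s)$ are Lipschitz, uniformly for
$0\le s\le\max r$. Then $w$ is Lipschitz and
$\int w\,d\mu=\bar r\int v\,d\nu=0$.

\begin{prop}\label{prop-Ito}
In both settings there are matrices $E$ and $\Sigma$, independent of
$d,a,b,\xi$, with the following property. Let $a$ be locally Lipschitz, let $b$
be $C^2$, and let $X$ solve \eqref{eq-Ito} with $\Cov(W(1))=\Sigma$. If $X_n$
and $X$ exist for all time, then $X_n\to_wX$.
\end{prop}

\begin{proof}
In the first two steps we assume that $a$ and $b$ have compact support.

\emph{Step 1: Diffeomorphisms.} Apply Theorem~\ref{thm-shift} with
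$F_n=bw+\eps a$, $r=1$, $S=0$, $\zeta_n=0$ and $\lambda=\mu$. Since
$X_n=Z_n+O(\eps)$, the result holds with $E=\widetilde E$ and
$\Sigma=\widetilde\Sigma$.

\emph{Step 2: Flows.} We condition on $u$ in \eqref{eq-law}. The conditional
law of $\omega$ is $\lambda=\mu(\,\cdot\mid r>u)$, which has a bounded density.
By bounded convergence, it suffices to prove the result for each fixed $u$,
with a limit independent of $u$.

We have $X_n(t)=x(u+nt)$, where
\begin{equation}\label{eq-fast}
\dot x(s)=\eps\{\eps\,a(x(s))+b(x(s))V(\omega,s)\},\qquad x(u)=\xi .
\end{equation}
The points $x_j=x(\tau_j)$ satisfy \eqref{eq-rec} with
\[
F_n(z,\omega)=\int_0^{r(\omega)}\{\eps\,a(z(s))+b(z(s))V(\omega,s)\}\,ds,
\]
where $z(s)$ solves the equation in \eqref{eq-fast} with $z(0)=z$. By
Gronwall's inequality, $z(s)$ is Lipschitz in $(z,\omega)$, uniformly in $n$
and in $0\le s\le\max r$. Hence $F_n$ is uniformly bounded and Lipschitz. The
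same argument, run from time $u$ back to time $0$, applies to
$\zeta_n=\eps^{-1}(x(0)-\xi)$. Substituting
$z(s)=z+\eps\,b(z)H(\omega,s)+O(\eps^2)$ into $F_n$ gives \eqref{eq-F}. So
$Z_n\to_wZ$ by Theorem~\ref{thm-shift}.

Define the lap number $N=N_n(t)$ by $\tau_N\le u+nt<\tau_{N+1}$. Then
$X_n(t)=Z_n(N_n(t)/n)+O(\eps)$. By the ergodic theorem, $\tau_j/j\to\bar r$
a.e., so $N_n(t)/n\to t/\bar r$ locally uniformly in $t$, a.e. Since $(Z_n)$ is
tight in $C([0,\infty),\R^d)$, it follows that $X_n\to_wZ(\,\cdot\,/\bar r)$.
This process solves \eqref{eq-Ito} with $E=\widetilde E/\bar r$ and
$\Sigma=\widetilde\Sigma/\bar r$.

\emph{Step 3: General coefficients.} Multiply $a$ and $b$ by a smooth cutoff
equal to $1$ on $\{|x|\le2R\}$, and denote the resulting solutions by $X_n^R$
and $X^R$. Fix $T$, and let $A_R$ be the closed set of paths with
$\sup_{[0,T]}|x|\ge R$. Then $X_n=X_n^R$ on $[0,T]$ unless $X_n^R\in A_R$, and
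likewise for $X$. Since $X_n^R\to_wX^R$,
\[
\limsup_{n\to\infty}\PP(X_n^R\in A_R)\le\PP(X^R\in A_R)=\PP(X\in A_R).
\]
The right side tends to $0$ as $R\to\infty$. Hence $X_n\to_wX$ on $[0,T]$.
\end{proof}

\section{Iterated WIP and identification of the coefficients}\label{sec-WW}

Apply Proposition~\ref{prop-Ito} to \eqref{eq-special}. In both settings, we
obtain
\begin{equation}\label{eq-WW}
(W_n,\BBW_n)\to_w(W,\BBW),\qquad \BBW(t)=\int_0^tW\otimes dW+Et .
\end{equation}
It remains to identify $E$ and $\Sigma$, for which we need uniform
integrability.

\begin{lemma}\label{lem-UI}
In both settings, $\BBW_n(1)$ is bounded in $L^2$.
\end{lemma}

\begin{proof}
Let $P_k=\sum_{j<k}m_j$ and $I_k=\sum_{j<k}P_j\otimes m_j$. Then $I_k$ is a
martingale with $\E_\mu|I_k|^2\le C\sum_{j<k}\E_\mu|P_j|^2\le Ck^2$. Now
$\sum_{i<j}w_i=P_j+O(1)$, and summation by parts gives
\[
\sum_{j<k}P_j\otimes(\chi_{j+1}-\chi_j)
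=P_k\otimes\chi_k-\sum_{j<k}m_j\otimes\chi_{j+1}=O(k).
\]
Hence
\begin{equation}\label{eq-I}
\sum_{0\le i<j<k}w_i\otimes w_j=I_k+O(k).
\end{equation}
Taking $k=n$ proves the result in discrete time.

For flows, $n\BBW_n(1)$ is the integral of $V(\omega,s)\otimes V(\omega,s')$
over the triangle $u<s<s'<u+n$. Let $N=N_n(1)\le Cn$. The left side of
\eqref{eq-I} with $k=N$ is the integral of the same bounded function over
$\bigcup_{0\le i<j<N}[\tau_i,\tau_{i+1}]\times[\tau_j,\tau_{j+1}]$. The two
regions differ by a set of area $O(n)$, so
\[
|\BBW_n(1)|\le C+n^{-1}\max_{k\le Cn}|I_k| .
\]
The right side is bounded in $L^2(\mu)$ by Doob's inequality. Under
\eqref{eq-law}, the law of $\omega$ has the bounded density $r/\bar r$, and the
result follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-WW} and~\ref{thm-SDE}]
Integration by parts gives $W_n(1)\otimes W_n(1)=\BBW_n(1)+\BBW_n(1)^T$. By
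Lemma~\ref{lem-UI}, we may therefore take expectations in \eqref{eq-WW}. Since
$W_n(1)$ and the It\^o integral have mean zero, we obtain
\[
\E_\nu(\BBW_n(1))\to E,\qquad \Cov_\nu(W_n(1))\to\Sigma,\qquad \Sigma=E+E^T .
\]
In particular, $D=2E-\Sigma=E-E^T$. Since
$b(X)\circ dW=b(X)\,dW+\frac12B(X)\Sigma\,dt$, equation \eqref{eq-Ito} is the
It\^o form of the SDE in Theorem~\ref{thm-SDE}. So that theorem follows from
Proposition~\ref{prop-Ito}. In the same way, \eqref{eq-WW} is the It\^o form of
the convergence in Theorem~\ref{thm-WW}(a).

Finally, by invariance of $\nu$,
\[
\E_\nu(\BBW_n(1))=\frac1n\int_0^n\Bigl(\int_0^s\!\int_\Omega
v\otimes(v\circ\phi_t)\,d\nu\,dt\Bigr)\,ds .
\]
If the expression in parentheses converges as $s\to\infty$, then its averages
have the same limit, and this limit is $E$. This proves
Theorem~\ref{thm-WW}(b).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-WW2} and~\ref{thm-SDE2}]
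The convergence statements are \eqref{eq-WW} and Proposition~\ref{prop-Ito}.
In discrete time,
\[
W_n(1)\otimes W_n(1)=\BBW_n(1)+\BBW_n(1)^T+n^{-1}\sum_{j<n}w_j\otimes w_j .
\]
As above, Lemma~\ref{lem-UI} gives $\E_\mu(\BBW_n(1))\to E$ and
$\Cov_\mu(W_n(1))\to\Sigma=E+E^T+\int w\otimes w\,d\mu$. Let
$c_k=\int w\otimes w_k\,d\mu$ and $l=\lfloor k/2\rfloor$. By \eqref{eq-two},
$|c_k|\le C\{\delta_l(w)+\|\E_lw_k\|_\infty\}\le C\theta^{k/4}$. Hence
\[
E=\lim_{n\to\infty}\sum_{k=1}^{n-1}(1-k/n)\,c_k=\sum_{k=1}^\infty c_k .\qedhere
\]
\end{proof}

\end{document}
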